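\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Absence of phase transitions in one-dimensional gases with convex
repulsive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-dimensional Riesz gas and the long-range Ising antiferromagnet describe
particles that repel each other through the potential $r^{-s}$. For $s>2$
classical theorems exclude a phase transition. For $1<s\le 2$ the energy across
a cut is unbounded, and the attractive lattice model does have a transition. We
prove that for every $s>1$, at all positive temperatures and activities, both
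repulsive models have an analytic pressure, a unique Gibbs measure, and
truncated pair correlations bounded by a multiple of $r^{-s}$. Uniqueness and
analyticity in the activity hold for every convex repulsive potential with an
integrable tail. The proof combines an inductive bound on boundary Hamiltonians
with a coupling whose discrepancies alternate in sign.
\end{abstract}

\section{Introduction}

We consider classical particles on a line with a repulsive pair potential. The
energy of particles at $x_1,\dots,x_k$ is
\begin{equation}
H=\sum_{i<j}\phi(|x_i-x_j|).
\label{gas}
\end{equation}
The main example is the Riesz gas, $\phi(r)=r^{-s}$. Its lattice counterpart is
the antiferromagnetic Ising chain
\begin{equation}
H=\sum_{x<y}J(y-x)\,\sigma_x\sigma_y, \qquad J(r)=r^{-s},
\label{ising}
\end{equation}
in an external field. The grand canonical ensemble makes sense for $s>1$. In this
paper we prove that neither model has a phase transition for any such $s$.

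For $s>2$ the interaction across a cut has a finite first moment, and the sign
of the interaction is irrelevant. Ruelle proved uniqueness of the Gibbs measure
on the lattice \cite{ruelle68}. Dobrushin proved analyticity \cite{dob}, and
Cassandro and Olivieri gave a second proof by decimation \cite{co}. Continuum
systems without a hard core were treated by Campanino, Capocaccia and Olivieri
\cite{cco} and by Papangelou \cite{pap}. Scandi and Alhambra recently extended
analyticity to quantum chains, again for $s>2$ \cite{sa}. No argument that
ignores the sign can go further, since the ferromagnetic chain has a transition
for $1<s\le2$ \cite{dyson,fs}. For repulsive potentials in any dimension,
Michelen and Perkins proved analyticity up to a finite threshold in the activity
\cite{mp}.

The Riesz gas is expected to have no transition for $1<s\le 2$; see Lewin's
survey \cite{lewin}. As far as we know, both uniqueness and analyticity have been
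open there at large activity. Convexity of the potential has been used in the
non-integrable regime, by Erbar, Huesmann and Lebl\'e for the logarithmic gas
\cite{ehl} and by Boursier for $0<s<1$ \cite{bour}. On the lattice the ground
states of a convex repulsive potential are the generalized Wigner lattices of
Hubbard \cite{hub}, and their density is a devil's staircase as a function of
the field \cite{bb,bs}. The question of what survives at positive temperature
goes back to Burkov and Sinai \cite{bs}. The closest earlier work is by Kerimov,
who proved uniqueness at low temperature when the ground states have rational
density \cite{ker93}, and continued the study of uniqueness for power law
potentials in \cite{ker99}. We therefore make no claim of novelty for lattice
uniqueness in the power law case. We know of no earlier proof of analyticity, or
of the decay of correlations below, at all temperatures for $1<s\le2$.

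Our proof of analyticity resembles, and takes its norm from, Kennedy's paper on the renormalization group for the
Dyson ferromagnet \cite{ken}. He sums out the spins on one side of a cut and
records the result as a boundary Hamiltonian $c$ for the remaining spins.
Interactions are measured in an $\ell^1$ norm which penalizes the number of sites
in a term but not its diameter. The equation for $c$ is then controlled by a
bound $\D<1$ on its linearization at a reference solution, together with an
estimate of the nonlinear remainder. The method needs only summability of the
interaction, which makes it suitable for $s\le 2$.

In \cite{ken} the long-range part of the interaction is small, the reference
solution has finite support, and the fixed block spins produce the contraction.
We have no small parameter and no block spins. We take the whole system at real
parameters as the reference, and let $c$ record only the effect of a complex
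perturbation. We also sum out everything outside a long interval, in place of a
half line. The contraction then comes from convexity, in the following way.

Take two configurations to the left of a cut, and suppose that the sites
$x_1<\dots<x_k$ where they differ are occupied alternately in one and in the
other. Up to a sign, the potentials they create at a site $x$ to the right of the
cut differ by
\[
J(x-x_k)-J(x-x_{k-1})+J(x-x_{k-2})-\cdots .
\]
This lies between $0$ and $J(x-x_k)$. So the energy difference across the cut is
governed by $\sum_r J(r)$, and the divergent sum $\sum_r rJ(r)$ never appears.
For convex $J$ we show that the alternating pattern is preserved when the two
configurations are continued to the right, one site at a time. After each
discrepancy there is then a fixed positive chance that no other will follow.

Our results are theorem \ref{thmising} for the chain and theorem \ref{thmgas}
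for the gas. They apply to every nonnegative convex potential with a summable or
integrable tail. Both follow from theorem \ref{thmmain}, which gives a zero-free
region for a lattice gas with constants that survive the continuum limit. We do
not treat $s\le1$. In the continuum we prove analyticity in the activity for all
these potentials, but analyticity in the temperature only for power laws.

Several other ideas are borrowed. Conditions on a finite block that imply
analyticity go back to Dobrushin and Shlosman \cite{ds}. Induction on the volume
is used to carry a real contraction into a complex neighborhood in
\cite{ss,mp}. The FKG property of height functions with convex interactions is
standard \cite{shef}. The comparison of a coupling with a renewal process is due
to Bressaud, Fern\'andez and Galves \cite{bfg}, and the passage from a sequential
coupling to martingale estimates follows \cite{cckr}.

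\section{Proof of existence of a zero-free region}

Both models will be reduced to a lattice gas on $\Z$. Its pair potential
$v(r)\in[0,\infty)$, $r\ge1$, satisfies
\begin{equation}
\sum_{r\ge1}v(r)<\infty,\qquad v(r-1)-2v(r)+v(r+1)\ge0\quad (r\ge2).
\label{convex}
\end{equation}
It follows that $v(r)$ and $v(r)-v(r+1)$ are nonnegative and nonincreasing. We
set $v(-r)=v(r)$ and $f(r)=1-e^{-v(r)}$.

Fix $z>0$. A \emph{profile} is a finitely supported family of activities
$\lambda=(\lambda_x)_{x\in\Z}$ with $0\le\lambda_x\le z$. The support plays the
role of the volume. A configuration is a finite set $S\subset\Z$, and its weight
is
\[
W_\lambda(S)=\prod_{x\in S}\lambda_x\;
\exp\Big(-\sum_{x,y\in S,\ x<y}v(y-x)\Big).
\]
A \emph{perturbation} is a complex function $\Psi$ on the nonempty finite subsets
of $\Z$. As in \cite{ken}, we fix $\mu>0$ and use a norm with no spatial weight,
\[
\|\Psi\|=\sup_x\sum_{X\ni x}|\Psi(X)|\,e^{\mu|X|}.
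\]
The partition function is
\[
Z(\lambda,\Psi)=\sum_S W_\lambda(S)\,e^{-U_\Psi(S)},\qquad
U_\Psi(S)=\sum_{\emptyset\ne X\subset S}\Psi(X).
\]
When it is nonzero we write $\la\cdot\ra_{\lambda,\Psi}$ for the normalized
expectation. Let $n_Y$ be the indicator of $Y\subset S$, let $n_x=n_{\{x\}}$, and
let $\rho_x(\lambda,\Psi)=\la n_x\ra_{\lambda,\Psi}$.

For $\Psi=0$ we have a probability measure, with expectation
$\la\cdot\ra_\lambda$. Because $v\ge0$, the conditional probability that $x$ is
occupied, given the state of any other sites, is at most
\begin{equation}
\kappa_x=\frac{\lambda_x}{1+\lambda_x}\le\kappa=\frac{z}{1+z}.
\label{kappa}
\end{equation}

We need one estimate on this probability measure. Choose a number
$M\ge z\sum_{r\ge1}f(r)$, and put
\[
\theta=1-e^{-M},\qquad \tau(t)=z\sum_{r>t}f(r)\quad(t\ge0).
\]
Define
\begin{gather*}
q(r)=\kappa f(r)\prod_{j=1}^{r-1}(1-\kappa f(j))\quad(r\ge1),\qquad
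G=\sum_{k\ge0}q^{*k},\\
\Gamma(r)=\sum_{j\ge0}G(j)\,G(j+|r|)\quad(r\in\Z).
\end{gather*}
Here $q^{*k}$ is the $k$-fold convolution, so $G(0)=1$. For a complex function
$F$ of the configuration let
$\nabla_xF=\sup_S|F(S\cup\{x\})-F(S\setminus\{x\})|$. We write
$\Cov_\lambda(F,F')=\la FF'\ra_\lambda-\la F\ra_\lambda\la F'\ra_\lambda$. In
section \ref{secinter} we prove that for every profile
\begin{equation}
|\Cov_\lambda(F,F')|\le\sum_{x,y}\kappa_x\,\Gamma(x-y)\,\nabla_xF\;\nabla_yF'.
\label{cov}
\end{equation}
Convexity enters the present section only through this inequality.

\begin{lemma}
\label{lemgamma}
We have $\sum_{r\in\Z}\Gamma(r)\le e^{2M}$, and
\begin{align}
\sum_{|r|>t}\Gamma(r)&\le\gamma(t):=2e^M\sum_{k\ge1}k\,\theta^{k-1}\tau(t/k),
\label{gtail}\\
\Gamma(r)&\le z\,e^M\sum_{k\ge1}k\,\theta^{k-1}f(\lceil |r|/k\rceil),
\qquad r\neq0.
\label{gpoint}
\end{align}
Moreover $\gamma(t)\to0$ as $t\to\infty$.
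\end{lemma}

\begin{proof}
Since $0\le f\le 1$,
\[
1-\kappa f(j)\ge\exp\Big(-\frac{\kappa f(j)}{1-\kappa}\Big)=e^{-zf(j)}.
\]
So $\sum_r q(r)=1-\prod_j(1-\kappa f(j))\le\theta$. This gives
$\sum_rG(r)\le e^M$ and $\sum_r\Gamma(r)=(\sum_r G(r))^2\le e^{2M}$.

Among $k$ positive integers with sum $r$, one is at least $r/k$. Using $q\le zf$
and the monotonicity of $f$, we get
\[
\sum_{r>t}q^{*k}(r)\le k\theta^{k-1}\tau(t/k),\qquad
q^{*k}(r)\le k\theta^{k-1}zf(\lceil r/k\rceil).
\]
The bounds \eqref{gtail} and \eqref{gpoint} follow from these and from
\[
\sum_{|r|>t}\Gamma(r)\le2e^M\sum_{r>t}G(r),\qquad
\Gamma(r)\le e^M\sup_{j\ge|r|}G(j).
\]
Finally $\tau\le M$ and $\tau(t)\to0$, so $\gamma(t)\to0$ by dominated
convergence.
\end{proof}

We now sum out the sites outside a finite set $B$. Fix the configuration
$S\subset B$. The sites outside $B$ then form a system of the same type, with
\[
\lambda^S_u=\lambda_u\exp\Big(-\sum_{x\in S}v(u-x)\Big),\qquad
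\Psi^S(Y)=\sum_{X\subset S}\Psi(X\cup Y)
\]
for $u\notin B$ and nonempty $Y$ disjoint from $B$. We set $\lambda^S_u=0$ for
$u\in B$, and $\Psi^S(Y)=0$ when $Y$ meets $B$. Then $\lambda^S$ is a profile.
Since $X\cup Y$ determines $X$ and $Y$, we have $\|\Psi^S\|\le\|\Psi\|$. The
partition function becomes
\begin{equation}
Z(\lambda,\Psi)=\sum_{S\subset B}W_\lambda(S)\,e^{-U_\Psi(S)}\,
Z(\lambda^S,\Psi^S).
\label{split}
\end{equation}

Let $0<\epsilon\le\delta\le\mu$. We say that $(P_m)$ holds if, for every profile
whose support has at most $m$ sites and every $\Psi$ with $\|\Psi\|\le\epsilon$,
\begin{equation}
Z(\lambda,\Psi)\ne0,\qquad
|\rho_x(\lambda,\Psi)-\rho_x(\lambda,0)|\le\delta\kappa_x
\quad\text{for all }x.
\label{claim}
\end{equation}
Assume $(P_m)$, and fix a set of at most $m$ sites. The pairs $(\lambda,\Psi)$
with $\lambda$ supported in this set and $\|\Psi\|\le\epsilon$ form a convex set.
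So on it there is a unique continuous logarithm
\[
L(\lambda,\Psi)=\log\frac{Z(\lambda,\Psi)}{Z(\lambda,0)},\qquad L(\lambda,0)=0.
\]
For such pairs we also have
\begin{equation}
|\la n_Y\ra_{\lambda,\Psi}|\le e^{\mu|Y|}.
\label{moments}
\end{equation}
To see this, choose $y\in Y$ and take $B=S=\{y\}$. Then
\[
\la n_Y\ra_{\lambda,\Psi}=\rho_y(\lambda,\Psi)\,
\la n_{Y\setminus\{y\}}\ra_{\lambda^S,\Psi^S}.
\]
The first factor has modulus at most $1+\delta\le e^\mu$, and \eqref{moments}
follows by induction on $|Y|$.

Now let $\lambda$ have $m+1$ sites in its support, let $B$ contain at least one
of them, and let $\|\Psi\|\le\epsilon$. Then $(P_m)$ applies to each
$\lambda^S$, and we can define the boundary Hamiltonian
\[
c(S)=-U_\Psi(S)+L(\lambda^S,\Psi^S),\qquad S\subset B.
\]
We regard $c$ as a function of the whole configuration which depends only on the
part in $B$. Equation \eqref{split}, and the same equation with $n_x$ inserted,
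say that for $x\in B$
\begin{equation}
Z(\lambda,\Psi)=Z(\lambda,0)\,\la e^c\ra_\lambda,\qquad
Z(\lambda,\Psi)\,\rho_x(\lambda,\Psi)=Z(\lambda,0)\,\la n_xe^c\ra_\lambda .
\label{ceq}
\end{equation}
The next lemma bounds $c$ in terms of the densities outside $B$. The one after it
bounds a density inside $B$ in terms of $c$.

\begin{lemma}
\label{lemc}
Assume $(P_m)$ and define $c$ as above. For $y\in B$,
\[
\nabla_yc\le\epsilon+\delta\,t_y,\qquad\text{where}\quad
t_y=z\sum_{u\notin B}f(u-y)\le2M.
\]
\end{lemma}

\begin{proof}
Let $S\subset B\setminus\{y\}$ and $S'=S\cup\{y\}$. For $0\le t\le 1$ put
\[
\lambda_u(t)=\lambda^S_u\,(1-tf(u-y))\quad(u\notin B),\qquad
\Psi(t)=(1-t)\Psi^S+t\Psi^{S'},
\]
with $\lambda_u(t)=0$ on $B$. This path joins $(\lambda^S,\Psi^S)$ to
$(\lambda^{S'},\Psi^{S'})$, and $(P_m)$ applies all along it. Differentiating,
\begin{align*}
\frac{d}{dt}L(\lambda(t),\Psi(t))
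={}&-\sum_{u\notin B}\frac{f(u-y)}{1-tf(u-y)}
\big[\rho_u(\lambda(t),\Psi(t))-\rho_u(\lambda(t),0)\big]\\
&-\sum_{Y}\sum_{X\subset S}\Psi(X\cup\{y\}\cup Y)\,
\la n_Y\ra_{\lambda(t),\Psi(t)},
\end{align*}
where $Y$ runs over the nonempty sets disjoint from $B$. By \eqref{claim} the
bracket has modulus at most $\delta\lambda_u(t)\le\delta z(1-tf(u-y))$. So the
first line is bounded by $\delta t_y$.

The difference $U_\Psi(S')-U_\Psi(S)=\sum_{X\subset S}\Psi(X\cup\{y\})$ supplies
the missing term $Y=\emptyset$ of the second line. By \eqref{moments}, these two
contributions together are bounded by
$\sum_{X\ni y}|\Psi(X)|e^{\mu|X|}\le\epsilon$.
\end{proof}

\begin{lemma}
\label{lemlin}
Let $c$ be a complex function of the configuration in $B$ with $\nabla_yc\le b$
for all $y$. Let $K\ge\exp(1+2z|B|)$, and suppose $Kb\le1/2$. Then for every
profile $\la e^c\ra_\lambda\ne0$, and for $x\in B$
\[
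\Big|\frac{\la n_xe^c\ra_\lambda}{\la e^c\ra_\lambda}-\la n_x\ra_\lambda\Big|
\le2\kappa_x\Big[\sum_{y\in B}\Gamma(x-y)\nabla_yc+2Kb^2\Big].
\]
\end{lemma}

\begin{proof}
Adding a constant to $c$ changes nothing, so we take $c(\emptyset)=0$. Let $N$ be
the number of particles in $B$. Then $|c|\le bN$. Since $b\le1$, the exponential
series gives
\[
|e^c-1|\le b\,e^N,\qquad|e^c-1-c|\le b^2e^N .
\]
We condition on the sites of $B$ one at a time, starting with $x$. By
\eqref{kappa},
\[
\la e^N\ra_\lambda\le(1+(e-1)\kappa)^{|B|}\le K,\qquad
\la n_xe^N\ra_\lambda\le e\,\kappa_x(1+(e-1)\kappa)^{|B|}\le\kappa_xK .
\]
Hence $|\la e^c\ra_\lambda|\ge1-Kb\ge1/2$. The quantity to be estimated is
$\Cov_\lambda(n_x,e^c)/\la e^c\ra_\lambda$, and
\[
\Cov_\lambda(n_x,e^c)=\Cov_\lambda(n_x,c)+\Cov_\lambda(n_x,e^c-1-c).
\]
By \eqref{cov} the first term has modulus at most
$\kappa_x\sum_y\Gamma(x-y)\nabla_yc$. The second has modulus at most
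$b^2(\la n_xe^N\ra_\lambda+\la n_x\ra_\lambda\la e^N\ra_\lambda)
\le2Kb^2\kappa_x$.
\end{proof}

We take $B=\{x-\ell,\dots,x+\ell\}$. The size of the linearized map from the
densities outside $B$ to the density at $x$ is then at most
$\sum_{y\in B}\Gamma(x-y)t_y$. If $|y-x|\le\ell/2$, then $t_y\le2\tau(\ell/2)$.
For the other $y$ we use $t_y\le2M$ and \eqref{gtail}. Thus
\begin{equation}
\sum_{y\in B}\Gamma(x-y)\,t_y\le\D(\ell):=
2e^{2M}\tau(\ell/2)+2M\gamma(\ell/2).
\label{ddef}
\end{equation}
By lemma \ref{lemgamma}, $\D(\ell)\to0$ as $\ell\to\infty$. So the hypothesis of
the following theorem can always be met.

\begin{theorem}
\label{thmmain}
Let $v$ satisfy \eqref{convex}, and let $z,\mu>0$. Choose an integer $\ell\ge 1$
with $\D(\ell)\le1/6$ and a number $K\ge\exp(1+2z(2\ell+1))$. Set
\[
\delta=\min\Big\{\mu,\ \frac1{12K(2M+1)^2}\Big\},\qquad
\epsilon=\frac{\delta\,e^{-2M}}{6}.
\]
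Then \eqref{claim} holds for every profile $\lambda$ and every perturbation with
$\|\Psi\|\le\epsilon$. Furthermore
\begin{equation}
|L(\lambda,\Psi)|\le|\supp\lambda|\;\|\Psi\|.
\label{lbound}
\end{equation}
If in addition $\Psi$ equals $-w$ on every single site and vanishes on larger
sets, then
\begin{equation}
|L(\lambda,\Psi)|\le2|w|\sum_x\lambda_x.
\label{lbound2}
\end{equation}
\end{theorem}

\begin{proof}
We prove $(P_m)$ by induction. For $m=0$ we have $Z=1$ and all densities vanish.
Assume $(P_m)$, and let $\lambda$ have $m+1$ sites in its support. Outside the
support both densities in \eqref{claim} are zero. So let $x\in\supp\lambda$, and
let $B=\{x-\ell,\dots,x+\ell\}$.

By lemma \ref{lemc}, $\nabla_yc\le b:=(2M+1)\delta$. Our choice of $\delta$ gives
$Kb\le1/2$ and $2Kb^2\le\delta/6$. Lemma \ref{lemlin} and \eqref{ceq} show that
$Z(\lambda,\Psi)\neq0$. Together with lemmas \ref{lemgamma} and \ref{lemc} and
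the bound \eqref{ddef}, they also give
\[
|\rho_x(\lambda,\Psi)-\rho_x(\lambda,0)|
\le2\kappa_x\big[e^{2M}\epsilon+\D(\ell)\,\delta+2Kb^2\big]\le\delta\kappa_x .
\]
This proves $(P_{m+1})$.

For the last two assertions write
\[
L(\lambda,\Psi)=-\int_0^1\sum_{Y\subset\supp\lambda}\Psi(Y)\,
\la n_Y\ra_{\lambda,t\Psi}\,dt .
\]
Then \eqref{lbound} follows from \eqref{moments}, and \eqref{lbound2} follows
from $|\rho_x|\le(1+\delta)\kappa_x\le2\lambda_x$.
\end{proof}

To prove uniqueness we will need to compare two profiles.

\begin{lemma}
\label{lemcomp}
For any two profiles $\lambda,\lambda'$ and any function $F$,
\[
|\la F\ra_\lambda-\la F\ra_{\lambda'}|
\le\sum_{x,y}|\lambda_x-\lambda'_x|\;\Gamma(x-y)\,\nabla_yF .
\]
\end{lemma}

\begin{proof}
Let $\lambda(t)=(1-t)\lambda+t\lambda'$. For $0<t<1$ the derivative of
$\la F\ra_{\lambda(t)}$ is
\[
\sum_{x:\,\lambda_x\ne\lambda'_x}\frac{\lambda'_x-\lambda_x}{\lambda_x(t)}\,
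\Cov_{\lambda(t)}(n_x,F).
\]
By \eqref{cov}, the covariance has modulus at most
$\lambda_x(t)\sum_y\Gamma(x-y)\nabla_yF$.
\end{proof}

\subsection{Antiferromagnetic Ising chain}

Let $J(r)\ge0$ satisfy \eqref{convex}, put $J(-r)=J(r)$, and let
$|J|_1=\sum_{r\ge1}J(r)$. In a finite set $\Lambda$ the spins $\sigma_x=\pm1$
have weight
\[
\exp\Big(-\beta\sum_{x<y\in\Lambda}J(y-x)\sigma_x\sigma_y
-\beta\sum_{x\in\Lambda,\,y\notin\Lambda}J(y-x)\sigma_x\bar\sigma_y
+h\sum_{x\in\Lambda}\sigma_x\Big).
\]
We allow any boundary condition $\bar\sigma_y\in[-1,1]$, which includes free
boundary conditions. The pressure is the limit of $|\Lambda|^{-1}$ times the
logarithm of the partition function along growing intervals. For real $\beta$
and $h$ this limit exists because $J$ is summable \cite{ruellebook}.

\begin{theorem}
\label{thmising}
Let $\beta>0$ and $h\in\R$.
\begin{enumerate}
\item[(a)] The point $(\beta,h)$ has a complex neighborhood in which the
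partition function is nonzero for every $\Lambda$ and every boundary condition.
The pressure is jointly real analytic on $(0,\infty)\times\R$.
\item[(b)] There is exactly one Gibbs measure.
\item[(c)] In this measure $\sum_y|\Cov(\sigma_0,\sigma_y)|<\infty$. If
$J(r)=O(r^{-s})$, then $|\Cov(\sigma_x,\sigma_y)|\le C|x-y|^{-s}$ for $x\neq y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Substitute $\sigma_x=2n_x-1$. We obtain the lattice gas with $v=4\beta J$ and
with $\lambda_x=\exp(2h+\beta b_x)$ on $\Lambda$, where
\[
b_x=2\sum_{y\in\Lambda\setminus\{x\}}J(y-x)
-2\sum_{y\notin\Lambda}J(y-x)\bar\sigma_y .
\]
Since $|b_x|\le4|J|_1$, we can take $z=\exp(2h+4\beta|J|_1)$. The two partition
functions differ by the exponential of a linear function of $(\beta,h)$ whose
coefficients are $O(|\Lambda|)$.

Replacing $(\beta,h)$ by a complex point $(\beta+\beta',h+h')$ amounts to the
perturbation
\[
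\Psi(\{x\})=-2h'-\beta'b_x,\qquad\Psi(\{x,y\})=4\beta'J(y-x)
\qquad(x,y\in\Lambda).
\]
With $\mu=1$ its norm is at most $2e|h'|+(4e+8e^2)|J|_1|\beta'|$. So theorem
\ref{thmmain} gives a zero-free bidisc that depends on neither $\Lambda$ nor
$\bar\sigma$. By \eqref{lbound}, the finite volume pressures are holomorphic and
uniformly bounded on it. They converge at its real points. By Vitali's theorem
they converge on the bidisc to a holomorphic function. This proves (a).

For (b), let $F$ depend on finitely many spins, and let $\lambda,\lambda'$ come
from two boundary conditions on the same interval $\Lambda$. We always have
$|\lambda_x-\lambda'_x|\le z$. For fixed $x$ the difference tends to zero as
$\Lambda\uparrow\Z$, uniformly in the two boundary conditions, because $J$ is
summable. Since $\Gamma$ is summable, lemma \ref{lemcomp} and dominated
convergence show that $\la F\ra_\lambda-\la F\ra_{\lambda'}\to0$, again
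uniformly. By the DLR equations any two Gibbs measures agree on $F$. Existence
follows from compactness, and all finite volume measures converge to the unique
Gibbs measure.

For (c), inequality \eqref{cov} gives
$|\Cov(\sigma_x,\sigma_y)|\le4\Gamma(x-y)$ in finite volume, and hence in the
limit. If $J(r)=O(r^{-s})$, then $f(\lceil r/k\rceil)\le C'k^sr^{-s}$. The sum
$\sum_kk^{1+s}\theta^{k-1}$ is finite, so \eqref{gpoint} gives the stated bound.
\end{proof}

Translation invariance of the field played no part in (b) and (c), which hold for
any bounded site-dependent field. Theorem \ref{thmmain} also shows that the
partition function stays nonzero when a small many-body interaction of either
sign is added, however slowly it decays, provided its norm is small.

\subsection{Riesz gas}

Let $\phi:(0,\infty)\to[0,\infty)$ be convex with
$\int_1^\infty\phi(r)\,dr<\infty$. It may be unbounded near the origin. Such a
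function is continuous and nonincreasing. For a bounded interval $\Lambda$ and an
activity $\zeta>0$ let
\[
Z_\Lambda(\beta,\zeta)=\sum_{k\ge0}\frac{\zeta^k}{k!}
\int_{\Lambda^k}e^{-\beta H(x_1,\dots,x_k)}\,dx_1\cdots dx_k,
\]
with $H$ as in \eqref{gas}. Since $\phi\ge0$, the function $\log Z_\Lambda$ is
subadditive in the length of $\Lambda$ and lies between $0$ and $\zeta|\Lambda|$.
So the pressure $p(\beta,\zeta)=\lim|\Lambda|^{-1}\log Z_\Lambda$ exists.

We also need the gas with a variable activity $\zeta(x)$, in which $\zeta^k$ is
replaced by $\prod_i\zeta(x_i)$. A Gibbs measure is a law on locally finite
configurations $\omega\subset\R$ with the following property. For every bounded
interval $\Lambda$, given $\omega\setminus\Lambda$, the configuration in
$\Lambda$ is distributed as the gas with activity
\[
\zeta_\omega(x)=\zeta\exp\Big(-\beta\sum_{y\in\omega\setminus\Lambda}
\phi(|x-y|)\Big),\qquad x\in\Lambda .
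\]
The sum may be infinite, and we impose no temperedness condition. A Gibbs measure
exists by \cite{ruelle70}, since $\phi$ is nonnegative, has an integrable tail,
and is positive near the origin unless it vanishes identically.

\begin{theorem}
\label{thmgas}
Let $\beta,\zeta>0$.
\begin{enumerate}
\item[(a)] The point $\zeta$ has a complex neighborhood in which
$Z_\Lambda(\beta,\cdot)$ is nonzero for every $\Lambda$. The pressure is real
analytic in the activity on $(0,\infty)$.
\item[(b)] There is exactly one Gibbs measure.
\item[(c)] Let $\phi(r)=r^{-s}$ with $s>1$. Then $p$ is jointly real analytic on
$(0,\infty)^2$. There is a constant $C$ such that, for continuous functions
$g,g'$ with disjoint compact supports,
\[
\Big|\Cov\Big(\sum_{x\in\omega}g(x),\sum_{y\in\omega}g'(y)\Big)\Big|
\le C\iint\frac{|g(x)|\,|g'(y)|}{|x-y|^{s}}\,dx\,dy .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
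We discretize with a spacing $0<a\le1$. Let $\zeta(\cdot)$ be measurable, with
bounded support and values in $[0,\zeta]$. Put
\[
v(r)=\beta\phi(ar),\qquad\lambda_u=\int_{au}^{a(u+1)}\zeta(x)\,dx,\qquad
z=\zeta a .
\]
Then $v$ satisfies \eqref{convex} and $\lambda$ is a profile.

Let $F$ be a function of finite configurations in $\R$ whose restriction to $k$
points is continuous and bounded by $C_F^{k+1}$. With $u_i=\lfloor x_i/a\rfloor$,
the lattice sum $\sum_SW_\lambda(S)F(aS)$ equals
\[
\sum_{k\ge0}\frac1{k!}\int\mathbf 1[u_i\text{ distinct}]\;
F(au_1,\dots,au_k)\,e^{-\beta H(au_1,\dots,au_k)}\prod_i\zeta(x_i)\,dx_i .
\]
By dominated convergence this tends to the corresponding continuum sum as
$a\to0$. So partition functions and the expectations of such $F$ converge.

Next we check that the constants in theorem \ref{thmmain} can be chosen
independently of $a$. The function $\bar f=1-e^{-\beta\phi}$ is nonincreasing and
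integrable on $(0,\infty)$, and
$a\bar f(ar)\le\int_{a(r-1)}^{ar}\bar f$. So we may take
$M=\zeta\int_0^\infty\bar f$, and then
\begin{align*}
\tau(t/a)&\le\bar\tau(t):=\zeta\int_{\max(t-1,0)}^\infty\bar f(r)\,dr,\\
\gamma(t/a)&\le\bar\gamma(t):=2e^M\sum_{k\ge1}k\theta^{k-1}\bar\tau(t/k).
\end{align*}
The functions $\bar\tau$ and $\bar\gamma$ do not depend on $a$, and they tend to
zero at infinity. Choose $R>0$ with
$2e^{2M}\bar\tau(R/2)+2M\bar\gamma(R/2)\le1/6$, and let $\ell=\lceil R/a\rceil$.
Then $\D(\ell)\le1/6$ and $z(2\ell+1)\le\zeta(2R+3)$. With $\mu=1$ and
$K=\exp(1+2\zeta(2R+3))$, the resulting $\epsilon$ is independent of $a$.

To prove (a), take $\zeta(\cdot)=\zeta\mathbf 1_\Lambda$, and let $\Psi$ equal
$-w$ on single sites, where $|w|<\epsilon/e$. By \eqref{lbound2}, the functions
$L(\lambda,\Psi)$ are holomorphic in $w$ and bounded by $2|w|\zeta|\Lambda|$.
Their exponentials converge to
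$Z_\Lambda(\beta,\zeta e^w)/Z_\Lambda(\beta,\zeta)$ as $a\to0$. By Montel's
theorem this ratio has a holomorphic logarithm which vanishes at $w=0$ and obeys
the same bound. In particular it has no zeros. We divide the logarithm by
$|\Lambda|$ and apply Vitali's theorem to see that $p(\beta,\zeta e^w)$ is
analytic near $w=0$.

To prove (b), let $F(\omega)=\exp(-\sum_{x\in\omega}g(x))$, where $g\ge0$ is
continuous and supported in $[-A,A]$. On the lattice $\nabla_yF\le1$, and
$\nabla_yF=0$ unless $|ay|\le A$. Fix $t>0$, and let $\Lambda$ contain
$I=[-A-t-1,A+t+1]$. We apply lemma \ref{lemcomp} to the profiles obtained from
$\zeta_\omega$ and from $\zeta\mathbf 1_\Lambda$. We split the sum according to
whether $|x-y|\le t/a$, use lemma \ref{lemgamma}, and let $a\to0$. This gives
\begin{equation}
|\la F\ra_{\Lambda,\omega}-\la F\ra_{\Lambda,\emptyset}|
\le e^{2M}\int_I(\zeta-\zeta_\omega(x))\,dx+\zeta(2A+1)\,\bar\gamma(t),
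\label{bcdiff}
\end{equation}
where the second subscript is the configuration outside $\Lambda$.

Because $\phi\ge0$, the $k$-point correlation functions of each finite volume gas
are at most $\zeta^k$. So any Gibbs measure $P$ has intensity at most $\zeta$.
Since
$\zeta-\zeta_\omega(x)\le\zeta\sum_{y\in\omega\setminus\Lambda}\bar f(|x-y|)$,
the $P$-average of the integral in \eqref{bcdiff} is at most
\[
\zeta^2\int_I\int_{\R\setminus\Lambda}\bar f(|x-y|)\,dy\,dx .
\]
This tends to zero as $\Lambda\uparrow\R$. Letting $t\to\infty$ afterwards, we
find that $\la F\ra_{\Lambda,\emptyset}$ converges to $\int F\,dP$. These Laplace
functionals determine $P$, so $P$ is unique. It is the weak limit of the
measures with empty boundary condition.

For (c), the change of variables $x_i\to\beta^{1/s}x_i$ gives
\[
p(\beta,\zeta)=\beta^{-1/s}\,p(1,\zeta\beta^{1/s}),
\]
so joint analyticity follows from (a). For distinct lattice sites $x,y$,
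inequalities \eqref{cov} and \eqref{gpoint} and the bound $f\le v$ give
\[
|\Cov_\lambda(n_x,n_y)|\le z\,\Gamma(x-y)\le\frac{Ca^2}{|ax-ay|^{s}},\qquad
C=\beta\zeta^2e^M\sum_{k\ge1}k^{1+s}\theta^{k-1}.
\]
We multiply by $|g(ax)g'(ay)|$, sum, and let $a\to0$. This proves the covariance
bound in $\Lambda$. The bound $\zeta^k$ on the correlation functions makes every
moment of the number of particles in a compact set bounded uniformly in
$\Lambda$. So the covariances converge as $\Lambda\uparrow\R$.
\end{proof}

\section{Proof of the covariance bound by interlacing}
\label{secinter}

It remains to prove \eqref{cov}. In this section $\Psi=0$.

\begin{proposition}
\label{propcov}
Let $v$ satisfy \eqref{convex}. For every profile $\lambda$ and all complex
functions $F,F'$,
\[
|\Cov_\lambda(F,F')|\le\sum_{x,y}\kappa_x\,\Gamma(x-y)\,\nabla_xF\;\nabla_yF'.
\]
\end{proposition}

We will reveal the sites from left to right. Given the sites to the left of $u$,
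the rest of the system is a lattice gas on $[u,\infty)$ with reduced activities.
So we first need to know how the leftmost site responds to a change in the
activities. We use the FKG inequality in its original form \cite{fkg}. If a
positive weight on a finite distributive lattice satisfies
$W(S\vee T)W(S\wedge T)\ge W(S)W(T)$, then increasing functions have nonnegative
covariance in the normalized measure.

\begin{proposition}
\label{propmono}
Let $\lambda$ be a profile supported in $[u,\infty)$. Let $g$ be nonnegative and
nonincreasing on $[u,\infty)$, and put $\lambda'_x=\lambda_xe^{-g(x)}$. Then
$p=\la n_u\ra_\lambda$ and $p'=\la n_u\ra_{\lambda'}$ satisfy
\[
e^{-g(u)}p\le p'\le p .
\]
\end{proposition}

\begin{proof}
For $S\subset\supp\lambda$ let $N_j(S)$ be the number of particles at sites
$\le j$. We order configurations by declaring $S\preceq T$ if $N_j(S)\le N_j(T)$
for all $j$. The pointwise maximum and minimum of two such counting functions
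have increments $0$ or $1$, and their increments vanish outside $\supp\lambda$.
So they are the counting functions of configurations $S\vee T$ and $S\wedge T$,
and we have a finite distributive lattice.

We check the FKG condition for $W_\lambda$. The sum of the two counting functions
is unchanged when $S,T$ are replaced by $S\vee T,S\wedge T$. Hence so is the sum
of the two occupation numbers at each site, and the activity factors cancel.

For the energy let $d(k)=v(k-1)-2v(k)+v(k+1)\ge0$ for $k\ge 2$. Summing twice
gives $v(r)=\sum_{k>r}(k-r)d(k)$. For $k>r$, two sites at distance $r$ lie in
exactly $k-r$ intervals of $k$ consecutive sites. Therefore
\[
\sum_{x,y\in S,\ x<y}v(y-x)=\sum_{k\ge2}d(k)\sum_{I:\,|I|=k}\binom{|S\cap I|}{2},
\]
where $I$ runs over intervals. For $I=(i,j]$ we have $|S\cap I|=N_j(S)-N_i(S)$.
The numbers $|(S\vee T)\cap I|$ and $|(S\wedge T)\cap I|$ lie between $|S\cap I|$
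and $|T\cap I|$, and the two pairs have the same sum. Since $m\mapsto\binom m2$
is convex, the total energy of $S\vee T$ and $S\wedge T$ is at most that of $S$
and $T$. This is the FKG condition.

Let $g(S)=\sum_{x\in S}g(x)$. If $m\ge u$ lies to the right of the support,
summation by parts gives
\[
g(S)=\sum_{j=u}^{m-1}(g(j)-g(j+1))\,N_j(S)+g(m)N_m(S).
\]
So $g(S)$ is increasing. The function $n_u=N_u$ is increasing too, and FKG gives
\[
p'=\frac{\la n_ue^{-g(S)}\ra_\lambda}{\la e^{-g(S)}\ra_\lambda}\le p .
\]

For the other inequality let $\nu$ be the profile $\lambda$ with the activity at
$u$ set to zero, and let $E(S)=\sum_{x\in S}v(x-u)$. On configurations in
$[u+1,\infty)$ the function $E$ is increasing, for the same reason as $g(S)$.
Applying FKG to $\nu$,
\[
\frac{p'}{1-p'}=\lambda_ue^{-g(u)}\,
\frac{\la e^{-E}e^{-g(S)}\ra_\nu}{\la e^{-g(S)}\ra_\nu}
\ge e^{-g(u)}\lambda_u\la e^{-E}\ra_\nu=e^{-g(u)}\frac{p}{1-p}.
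\]
Since $1-p'\ge1-p$, this implies $p'\ge e^{-g(u)}p$.
\end{proof}

We now construct the coupling. A \emph{discrepancy} of two configurations is a
site that is occupied in exactly one of them.

\begin{proposition}
\label{propcouple}
Let $y\in\supp\lambda$, and fix a configuration of positive probability on the
sites to the left of $y$. Consider the two conditional laws obtained by further
setting $n_y=1$ and $n_y=0$. They have a coupling in which each site $u>y$ is a
discrepancy with probability at most $(\kappa_u/\kappa)\,G(u-y)$.
\end{proposition}

\begin{proof}
Let $\xi_u$, $u>y$, be independent and uniform on $[0,1]$. We construct the two
copies at the sites $u=y+1,y+2,\dots$ in turn. Suppose that the discrepancies to
the left of $u$ are $y=x_1<\dots<x_k$, and that they are occupied alternately in
the two copies. This is true for $u=y+1$. Call the copy in which $x_k$ is
occupied the \emph{leading} copy.

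Given what has been constructed, each copy is to be continued on $[u,\infty)$ as
a lattice gas with some profile. The profile of the leading copy is that of the
other copy multiplied by $e^{-g(x)}$, where
\[
g(x)=\sum_{i=1}^k(-1)^{k-i}\,v(x-x_i),\qquad x\ge u .
\]
Since $v$ is nonnegative and nonincreasing, $0\le g(x)\le v(x-x_k)$. The
difference $g(x)-g(x+1)$ is the same alternating sum with $v(r)$ replaced by
$v(r)-v(r+1)$. By \eqref{convex} that function is also nonnegative and
nonincreasing, so $g(x)\ge g(x+1)$.

Proposition \ref{propmono} therefore applies. Let $p'$ be the conditional
probability that $u$ is occupied in the leading copy, and $p$ that in the other
copy. By the proposition and \eqref{kappa},
\begin{equation}
0\le p-p'\le p\,(1-e^{-g(u)})\le\kappa_u\,f(u-x_k).
\label{hazard}
\end{equation}
If $\xi_u<p-p'$, we occupy $u$ in the other copy only. If $p-p'\le\xi_u<p$, we
occupy it in both copies. Otherwise we leave it empty in both. Each copy then has
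the correct conditional law at $u$. A new discrepancy is never occupied in the
leading copy, so the alternating pattern persists and the construction can be
continued.

Using the same variables $\xi_u$, define a set $\mathcal R\subset[y,\infty)$ as
follows. It contains $y$. For $u>y$ let $r_u$ be the last point of $\mathcal R$
to the left of $u$, and put $u$ in $\mathcal R$ if $\xi_u<\kappa f(u-r_u)$. Then
$\mathcal R$ is a terminating renewal process whose gaps have the defective
distribution $q$. So $u$ belongs to $\mathcal R$ with probability $G(u-y)$.

We claim that every discrepancy belongs to $\mathcal R$. If this holds to the
left of $u$, then $x_k\le r_u$, and so $f(u-x_k)\le f(u-r_u)$. By \eqref{hazard},
a discrepancy at $u$ requires $\xi_u<\kappa_uf(u-r_u)$, which puts $u$ in
$\mathcal R$. This proves the claim. Since $\xi_u$ is independent of $r_u$, it
also shows that the probability of a discrepancy at $u$ is at most
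\[
\kappa_u\,\mathbb E f(u-r_u)=\frac{\kappa_u}{\kappa}\,G(u-y). \qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition \ref{propcov}]
For $u\in\supp\lambda$ let $p_u$ be the conditional probability that $u$ is
occupied given the sites to its left. Let $A_u$ be the difference between the
conditional expectations of $F$ given these sites and $n_u=1$, and given these
sites and $n_u=0$. Define $A'_u$ in the same way from $F'$. The martingale
decomposition of $F$ is
\[
F-\la F\ra_\lambda=\sum_u(n_u-p_u)A_u ,
\]
and similarly for $F'$. Terms with different $u$ are orthogonal, so
\begin{equation}
\Cov_\lambda(F,F')=\sum_u\big\la p_u(1-p_u)A_uA'_u\big\ra_\lambda .
\label{mart}
\end{equation}

The values of $F$ on two configurations differ by at most the sum of $\nabla_xF$
over their discrepancies. So proposition \ref{propcouple} gives
\[
|A_u|\le\nabla_uF+\sum_{x>u}\frac{\kappa_x}{\kappa}\,G(x-u)\,\nabla_xF ,
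\]
and the same bound for $A'_u$. Using $p_u\le\kappa_u\le\kappa$ and $G(0)=1$, we
obtain
\[
p_u|A_u|\le\sum_{x\ge u}\kappa_x\,G(x-u)\,\nabla_xF,\qquad
|A'_u|\le\sum_{y\ge u}G(y-u)\,\nabla_yF' .
\]
We insert these in \eqref{mart}. The proposition follows because
\[
\sum_{u\le\min(x,y)}G(x-u)\,G(y-u)=\Gamma(x-y). \qedhere
\]
\end{proof}

\end{document}
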